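\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cK}{\mathcal K}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}
\title[Suitable weak solutions for the 3D Ericksen--Leslie system]
{Global existence and partial regularity of suitable weak solutions to the
3D Ericksen--Leslie system with director in a hemisphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2016, Lin and Wang constructed global weak solutions of the three
dimensional simplified Ericksen--Leslie system for all finite-energy data whose
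director lies in a closed hemisphere. A Caffarelli--Kohn--Nirenberg theory for
such data has been missing, because the energy does not control the flux in the
local energy inequality. We prove that all these data admit a global suitable
weak solution, and that its interior singular set has zero one-dimensional
parabolic Hausdorff measure. Moreover, a point is regular if and only if the
scaled dissipation of the velocity alone tends to zero there. The main step is
a localized quartic estimate for the director, resembling the one used by Chen,
Li, Wang and Wang for the chemotaxis-Navier-Stokes equations.
\end{abstract}
\maketitle

\section{Introduction}
Let $\Omega$ be a bounded smooth domain in $\R^3$, or $\R^3$ itself. The
simplified Ericksen--Leslie system, introduced by Lin \cite{Lin89} for the flow
of nematic liquid crystals, reads
\begin{equation}\label{EL}
\left\{\begin{aligned}
&\partial_tu+u\cdot\nabla u-\Delta u+\nabla \pi=-\nabla\cdot(\nabla d\odot\nabla d),
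&&\nabla\cdot u=0,\\
&\partial_td+u\cdot\nabla d=\Delta d+|\nabla d|^2d,&&|d|=1,
\end{aligned}\right.
\end{equation}
in $\Omega\times(0,\infty)$. Here $u$ is the velocity, $\pi$ is the pressure,
$d\in\mathbb S^2$ is the director, and
$(\nabla d\odot\nabla d)_{ij}=\partial_id\cdot\partial_jd$. We impose
\begin{equation}\label{IB}
(u,d)|_{t=0}=(u_0,d_0),\qquad (u,d)|_{\partial\Omega}=(0,d_0).
\end{equation}
Throughout we write
\[
e=|\nabla d|^2,\qquad \sigma=\nabla d\odot\nabla d,\qquad h=\Delta d+|\nabla d|^2d .
\]

For constant $d$, the system \eqref{EL} reduces to the Navier--Stokes equations.
For these, Caffarelli--Kohn--Nirenberg \cite{CKN} constructed suitable weak
solutions and showed that their singular set is null for the one-dimensional
parabolic Hausdorff measure $\mathcal P^1$. It is a long-standing question
whether \eqref{EL} has a theory of the same kind; see the survey \cite{LW14}.

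We recall the known results. Firstly, the constraint $|d|=1$ can be replaced by
a Ginzburg--Landau penalty with a fixed parameter. For that system Lin--Liu
proved global existence \cite{LL95} and partial regularity \cite{LL96}; see also
Koch \cite{Koch}, and Du--Hu--Wang \cite{DHW} for a $Q$-tensor model. In these
models the critical term $|\nabla d|^2d$ is absent. Secondly, in two dimensions
Lin--Lin--Wang \cite{LLW} and Hong \cite{Hong} constructed weak solutions of
\eqref{EL} with finitely many singular times, and Lei--Li--Zhang \cite{LLZ}
obtained a coercivity estimate for $h$ and global regularity when
$\inf d_{0,3}>0$. Thirdly, in three dimensions smooth solutions can blow up
\cite{HLLW}, and for general data measure-valued solutions are available
\cite{Las}. The closest result is due to Lin--Wang \cite{LW16}, who proved the
global existence of weak solutions under the assumption
\begin{equation}\label{data}
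u_0\in L^2_\sigma(\Omega),\qquad \nabla d_0\in L^2(\Omega),\qquad
|d_0|=1,\qquad d_{0,3}\ge0 .
\end{equation}
To our knowledge, neither a local energy inequality nor partial regularity was
known for the data \eqref{data}. The energy bounds $h$ in $L^2$, but
$|h|^2=|\Delta d|^2-|\nabla d|^4$, so it gives no direct control of
$\nabla^2d$. It does not even show that the flux $|\nabla d|^2u$ is integrable.

We borrow an absorption argument from the construction of suitable weak solutions to the
chemotaxis-Navier-Stokes equations by Chen--Li--Wang--Wang \cite{CLWW}. There
the oxygen concentration $c$ is bounded and nonnegative. The localized balance
of $|\nabla c|^2/c$ contains a quartic gradient term, and this term, together
with the viscous dissipation, absorbs the stretching of $\nabla c$ by the flow.
In \eqref{EL}, $d_3$ is analogous to $c$, and $|\nabla d|^2/(d_3-a)$
to $|\nabla c|^2/c$.

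\begin{definition}\label{def}
A pair $(u,d)$ is a \emph{weak solution} of \eqref{EL}--\eqref{IB} if the
following hold.

(i) $u\in L^\infty(0,\infty;L^2_\sigma)$, $\nabla d\in L^\infty(0,\infty;L^2)$,
$|d|=1$, and $\nabla u,h\in L^2(\Omega\times(0,\infty))$. On $[0,\infty)$, $u$
and $\nabla d$ are weakly continuous in $L^2$ and $d$ is continuous in
$L^2_\loc$.

(ii) \eqref{IB} holds, and \eqref{EL} holds in the sense of distributions, with
solenoidal test fields in the first equation.

(iii) For all $t>0$,
\[
\int_\Omega(|u|^2+e)(\cdot,t)+2\int_0^t\!\!\int_\Omega(|\nabla u|^2+|h|^2)
\le \mathcal E_0:=\|u_0\|_{L^2}^2+\|\nabla d_0\|_{L^2}^2 .
\]
It is a \emph{suitable weak solution} if in addition:

(iv) $\nabla^2d\in L^2_\loc(\Omega\times(0,\infty))$. Since $e=-d\cdot\Delta d$,
this implies $\nabla d\in L^4_\loc$.

(v) Every point of $\Omega\times(0,\infty)$ has a neighbourhood $\cQ=B\times I$
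on which there are a function $P\in L^{3/2}(\cQ)$ and a field $g$ with the
following properties. Each $g(\cdot,t)$ is the gradient of a harmonic function,
and $\nabla^kg$ is bounded and continuous on $\cQ$ for every $k\ge0$. The field
$v=u-g$ satisfies
\begin{equation}\label{veq}
\partial_tv-\Delta v+\nabla P=-\nabla\cdot(u\otimes u+\sigma)\quad\text{in }\cQ,
\end{equation}
and for all $0\le\psi\in C_c^\infty(\cQ)$ and $t\in I$,
\begin{equation}\label{LEI}
\begin{aligned}
&\int_B(|v|^2+e)\psi(\cdot,t)+2\int_0^t\!\!\int_B(|\nabla v|^2+|h|^2)\psi\\
&\quad\le\int_0^t\!\!\int_B\Big[(|v|^2+e)(\partial_t\psi+u\cdot\nabla\psi)
+|v|^2\Delta\psi\\
&\qquad\qquad+2\big(Pv+\sigma v-(\nabla d)^Th\big)\cdot\nabla\psi
-2\big(v\cdot(u\cdot\nabla)g+\sigma:\nabla g\big)\psi\Big].
\end{aligned}
\end{equation}
\end{definition}

Here $((\nabla d)^Th)_j=\partial_jd\cdot h$. For $g=0$, \eqref{LEI} is the
classical local energy inequality. The field $g$ accounts for the harmonic part
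of the pressure, as in the work of Wolf \cite{Wolf07,Wolf15}. We use it because
near $\partial\Omega$ the elastic force is only known to be integrable.

Our main results are as follows.

\begin{theorem}\label{thm:ex}
For all data satisfying \eqref{data}, the problem \eqref{EL}--\eqref{IB} has a
global suitable weak solution with $d_3\ge0$ and with the following property.
\begin{itemize}
\item[(H)] Every point of $\Omega\times(0,\infty)$ has a neighbourhood in which
either $\operatorname{ess\,inf}d_3>0$, or $d=(\cos\alpha,\sin\alpha,0)$ for a
bounded function $\alpha\in W^{1,1}$.
\end{itemize}
\end{theorem}

We call a point \emph{regular} if $u$, $d$ and all their spatial derivatives are
continuous in a neighbourhood of it. Let
$Q_r(x_0,t_0)=B_r(x_0)\times(t_0-r^2,t_0)$.

\begin{theorem}\label{thm:ckn}
Let $(u,d)$ be any suitable weak solution satisfying \textup{(H)}. A point
$(x_0,t_0)\in\Omega\times(0,\infty)$ is regular if and only if
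\begin{equation}\label{crit}
\lim_{r\to0}\frac1r\iint_{Q_r(x_0,t_0)}|\nabla u|^2=0 .
\end{equation}
The set $\mathcal S$ of points which are not regular is relatively closed in
$\Omega\times(0,\infty)$, and $\mathcal P^1(\mathcal S)=0$.
\end{theorem}

The estimate for the director does not depend on how the solution was
constructed.

\begin{theorem}\label{thm:all}
Let $(u,d)$ be any weak solution with $d_3\ge0$ and $d_{0,3}\not\equiv0$. For
every compact $\cK\subset\Omega\times(0,\infty)$ there are $c,C>0$, depending
only on $\cK,\Omega,d_0$ and $\mathcal E_0$, such that
\[
d_3\ge c\quad\text{a.e. in }\cK,\qquad \iint_\cK(|\nabla d|^4+|\nabla^2d|^2)\le C .
\]
\end{theorem}

\begin{remark}
(i) No smallness is assumed. The initial and boundary director may touch the
equator on any set, or lie in it.

(ii) A criterion on the velocity alone requires a restriction on the range of
$d$. Extend the equivariant harmonic map flows of Chang--Ding--Ye \cite{CDY}
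constantly in $x_3$. Their elastic force is radial, hence a gradient, so they
solve \eqref{EL} locally with $u\equiv0$. They blow up along a line.

(iii) We do not treat regularity at $\partial\Omega$. Nor do we settle the
existence of weak solutions when $d_0$ is not contained in a hemisphere.

(iv) Besides \cite{CLWW}, the proofs use several known devices.
Lemma~\ref{lem:pos} combines the logarithmic estimate of Nash \cite{Nash} with
Moser's iteration. Lemma~\ref{lem:quartic} uses the stability inequality given
by a positive supersolution \cite{FCS}, tested with the gradient as in
\cite{SU}. Its two-point version in Section~6 is in the spirit of \cite{JK}.
Testing a bounded supersolution against the heat kernel is classical for
quasilinear systems \cite{GS}, and a heat-kernel argument for the bounded signal
was recently used for the chemotaxis-Stokes system in \cite{SWY}. The iterations
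in Section~7 follow the pattern of \cite{Lin98,GKT,OL}.
\end{remark}

We obtain Theorem~\ref{thm:ex} from a regularized system, distinguishing
\[
\text{Case A: }d_{0,3}\not\equiv0,\qquad\qquad\text{Case B: }d_{0,3}\equiv0 .
\]
Let $\Omega_\eps=\Omega$ if $\Omega$ is bounded, and $\Omega_\eps=B_{1/\eps}$ if
$\Omega=\R^3$. Let $u_0^\eps$ be the orthogonal projection of $u_0$ onto
$L^2_\sigma(\Omega_\eps)$, so that $u_0^\eps\to u_0$ in $L^2$. Let $\rho^\eps$
be an even spatial mollifier supported in $B_\eps$. Functions are extended by
zero before they are mollified. In $\Omega_\eps\times(0,\infty)$ we consider
\begin{equation}\label{reg}
\left\{\begin{aligned}
&\partial_tu^\eps+b^\eps\cdot\nabla u^\eps-\Delta u^\eps+\nabla\pi^\eps
=-\rho^\eps*\big((\nabla d^\eps)^Th^\eps\big),\qquad\nabla\cdot u^\eps=0,\\
&\partial_td^\eps+b^\eps\cdot\nabla d^\eps=h^\eps:=\Delta d^\eps+\lambda^\eps d^\eps,
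\qquad b^\eps:=\rho^\eps*u^\eps,\\
&(u^\eps,d^\eps)|_{t=0}=(u_0^\eps,d_0),\qquad
(u^\eps,d^\eps)|_{\partial\Omega_\eps}=(0,d_0),
\end{aligned}\right.
\end{equation}
where $\lambda^\eps=\eps^{-2}(1-|d^\eps|^2)$ in Case A and
$\lambda^\eps=|\nabla d^\eps|^2$ in Case B. Put
\[
\sigma^\eps=\nabla d^\eps\odot\nabla d^\eps,\qquad
e_*^\eps=|\nabla d^\eps|^2+\frac{(1-|d^\eps|^2)^2}{2\eps^2}.
\]

\begin{theorem}\label{thm:reg}
Under \eqref{data}, the system \eqref{reg} has a global solution with
$\partial_td^\eps\in L^2(\Omega_\eps\times(0,T))$ for all $T$, and with
\begin{equation}\label{en}
\int_{\Omega_\eps}(|u^\eps|^2+e_*^\eps)(\cdot,t)
+2\int_0^t\!\!\int_{\Omega_\eps}(|\nabla u^\eps|^2+|h^\eps|^2)\le\mathcal E_0
\qquad(t>0).
\end{equation}
In Case A, $|d^\eps|\le1$ and $d_3^\eps\ge0$. In Case B, on each ball
$B\Subset\Omega_\eps$ we have $d^\eps=(\cos\alpha^\eps,\sin\alpha^\eps,0)$, where
\begin{equation}\label{angle}
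\partial_t\alpha^\eps+b^\eps\cdot\nabla\alpha^\eps=\Delta\alpha^\eps
\end{equation}
and $\alpha^\eps(\cdot,0)\in H^1(B)$ does not depend on $\eps$.
\end{theorem}

Theorem~\ref{thm:reg} is proved in Section 2. Section 3 contains the lower bound
for $d_3$ and the quartic estimate. The local energy identity for \eqref{reg} is
derived in Section 4, and the limit $\eps\to0$ is taken in Section 5.
Theorems~\ref{thm:ex} and \ref{thm:all} are proved in Section 6, and
Theorem~\ref{thm:ckn} in Section 7. The Appendix collects auxiliary lemmas.

\section{Global existence for the regularized system}

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
We use the semi-Galerkin scheme of \cite{LL95} and drop the index $\eps$. Let
$\mathcal X_m$ be the span of the first $m$ Stokes eigenfunctions of
$\Omega_\eps$.

\textbf{Step I. The director for a given velocity.}
Let $u\in C([0,T];\mathcal X_m)$. Then $b$ is bounded and divergence free.

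In Case A, replace $\lambda$ by $\eps^{-2}(1-|d|^2)_+$, so that $\lambda d$ is a
bounded Lipschitz function of $d$. Write $d=d_H+w$, where $d_H\in H^1$ is
harmonic with the boundary values of $d_0$. Then $w$ solves a heat equation with
zero boundary values, initial value in $H^1_0$, bounded drift, an $L^2$ source
and a Lipschitz reaction term. It has a unique solution
$w\in L^2_tH^2_x\cap H^1_tL^2_x$, which depends on $u$ in a locally Lipschitz
way. For a unit vector $\xi$, the reaction term vanishes where $\xi\cdot d>1$.
Testing the equation of $\xi\cdot d$ with $(\xi\cdot d-1)_+$ therefore gives
$|d|\le1$, and the truncation is inactive. Testing the equation of $d_3$ with
its negative part and using Gronwall's inequality gives $d_3\ge0$.

In Case B, identify the equator with the unit circle of $\mathbb C$ and let
$j=d_{0,1}\nabla d_{0,2}-d_{0,2}\nabla d_{0,1}\in L^2$. We set
$d=\exp(i\varphi)\,d_0$, where $\varphi$ has zero initial and boundary values
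and
\[
\partial_t\varphi+b\cdot(j+\nabla\varphi)=\nabla\cdot(j+\nabla\varphi).
\]
Let $\varphi_H\in H^1_0$ solve $\nabla\cdot(j+\nabla\varphi_H)=0$. Then
$w=\varphi-\varphi_H$ solves a linear problem of the type just described. On a
ball, Lemma~\ref{lem:tools}(a) gives $d_0=\exp(i\alpha_0)$ with
$\nabla\alpha_0=j$, and $\alpha=\alpha_0+\varphi$ solves \eqref{angle}. Hence
$d$ solves the second line of \eqref{reg}, with $|\nabla d|=|\nabla\alpha|$,
$|h|=|\Delta\alpha|$ and $(\nabla d)^Th=\Delta\alpha\nabla\alpha$.

\textbf{Step II. The Galerkin solutions.}
By Step I, the map $u\mapsto\rho^\eps*((\nabla d)^Th)$ is locally Lipschitz
from $C([0,T];\mathcal X_m)$ to $L^2_tL^2_x$. The contraction principle thus
solves the projected velocity equation for a short time. Testing the equations
with $u$ and $\partial_td$, we find
\[
\frac12\frac{d}{dt}\int|u|^2+\int|\nabla u|^2=-\int b\cdot(\nabla d)^Th,\qquad
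\frac12\frac{d}{dt}\int e_*+\int|h|^2=\int b\cdot(\nabla d)^Th .
\]
The sum gives \eqref{en}, so the solution is global.

\textbf{Step III. The limit $m\to\infty$.}
By \eqref{en}, $b$ is bounded in $L^\infty$ and $w$ is bounded in
$L^2_tH^2_x\cap H^1_tL^2_x$, uniformly in $m$. The Aubin--Lions lemma gives a
subsequence along which $u$, $w$ and $\nabla w$ converge strongly in $L^2$ on
finite time intervals, while $h$ converges weakly. This suffices to pass to the
limit in \eqref{reg}, and \eqref{en} follows by lower semicontinuity.
\end{proof}

\section{Uniform estimates for the regularized system}

We first show that the director leaves the equator at once, although the drift
is only in the energy class.

\begin{lemma}\label{lem:pos}
Let $\Omega'\subset\R^3$ be open and connected. Let $b$ be divergence free and
let $z:\Omega'\times[0,\infty)\to[0,1]$ satisfy
$\partial_tz,\Delta z\in L^1_\loc(\Omega'\times[0,\infty))$ and
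\[
\partial_tz+b\cdot\nabla z-\Delta z\ge0,\qquad
\|b\|_{L^\infty_tL^2_x}+\|b\|_{L^{10/3}_{t,x}}+\|\nabla z\|_{L^\infty_tL^2_x}\le K .
\]
If $z_0=z(\cdot,0)\not\equiv0$, then on each compact
$\cK\subset\Omega'\times(0,\infty)$ we have $z\ge c(\cK,\Omega',K,z_0)>0$.
\end{lemma}

\begin{proof}
Let $B=B_R(x_1)\Subset\Omega'$ and $\eta=c_R(R^2-|x-x_1|^2)_+$, normalized by
$\int\eta^2=1$. Suppose that $\int z(\cdot,t_1)\eta^2\ge m>0$ for some
$t_1\ge0$. We claim that on compact subsets of $B\times(t_1,\infty)$ the
function $z$ has a positive lower bound, which depends only on $m,R,K$ and the
position of the subset.

First,
\[
\frac{d}{dt}\int z\eta^2\ge-\int\nabla z\cdot\nabla\eta^2-\int\eta^2\,b\cdot\nabla z\ge-C .
\]
So $\int z\eta^2\ge m/2$ on an interval $[t_1,t_1+\tau]$ with
$\tau=\tau(m,R,K)$. Since $z\le1$, at these times the set $\{z\ge m/4\}$ has
measure at least $m/4$ with respect to $\eta^2dx$.

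For $0<\delta<1$ let $y=\ln\frac{1+\delta}{z+\delta}\ge0$. Then
\begin{equation}\label{logeq}
\partial_ty+b\cdot\nabla y-\Delta y\le-|\nabla y|^2 .
\end{equation}
Put $G(t)=\int y\eta^2$. By Young's inequality and Lemma~\ref{lem:tools}(b),
\[
G'\le-\frac12\int|\nabla y|^2\eta^2+\int\big(4|\nabla\eta|^2+|b|^2\eta^2\big)
\le C-c\int(y-G)^2\eta^2 .
\]
On $\{z\ge m/4\}$ we have $y\le y_*:=\ln(8/m)$. Hence
$G'\le C-\frac{cm}4(G-y_*)_+^2$ on $[t_1,t_1+\tau]$, and $G'\le C$ afterwards.
Comparison with the Riccati equation gives
\[
G(t)\le C(m,R,K)\big((t-t_1)^{-1}+(t-t_1)\big),
\]
whatever the values of $G(t_1)$ and $\delta$. By \eqref{logeq} and
Lemma~\ref{lem:moser}, $y$ is bounded on compact subsets of
$B\times(t_1,\infty)$, uniformly in $\delta$. Letting $\delta\to0$ proves the
claim.

Since $z_0\not\equiv0$, the claim applies to some ball with $t_1=0$. Its
conclusion for one ball implies its hypothesis for every overlapping ball, at
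any later time. Finitely many chains of balls, with sufficiently small time
steps, then cover $\cK$.
\end{proof}

The next lemma is the quartic estimate. Its right-hand side is quadratic in
$h$, so it can be integrated in time.

\begin{lemma}\label{lem:quartic}
Let $B$ be a ball, $0<a\le\frac12$, $d\in H^2(B;\R^3)$ and
$h=\Delta d+\lambda d$. Assume one of the following:
\begin{itemize}
\item[(a)] $|d|\le1$, $d_3\ge2a$ and $\lambda=\eps^{-2}(1-|d|^2)$;
\item[(b)] $|d|=1$, $d_3\ge2a$ and $\lambda=e$;
\item[(c)] $d=(\cos\alpha,\sin\alpha,0)$ with $\alpha\in H^2(B)$,
$|\alpha|\le1/a$, and $\lambda=e$.
\end{itemize}
Then for all $\zeta\in C_c^\infty(B)$,
\begin{equation}\label{quartic}
\int(e^2+|\nabla^2d|^2+\lambda^2)\zeta^2\le C(a)\int\big(|h|^2\zeta^2+e|\nabla\zeta|^2\big).
\end{equation}
\end{lemma}

\begin{proof}
Put $I=\int|\nabla(\zeta\nabla d)|^2$ and $J=\int e|\nabla\zeta|^2$. Integration
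by parts gives, first for smooth $d$ and then by density,
\begin{equation}\label{Iid}
I=\int\Delta d\cdot\nabla\cdot(\zeta^2\nabla d)+J .
\end{equation}
Also
\[
\int e^2\zeta^2=-\int d\cdot\nabla\cdot(\zeta^2e\nabla d)
\le C\|d\|_{L^\infty}\|\zeta e\|_{L^2}\big(\|\zeta\nabla^2d\|_{L^2}+J^{1/2}\big).
\]
Since $\|\zeta\nabla^2d\|_{L^2}^2\le2(I+J)$, we obtain
\begin{equation}\label{GN}
\int(e^2+|\nabla^2d|^2)\zeta^2\le C(1+\|d\|_{L^\infty}^2)(I+J).
\end{equation}

Assume (a) or (b), and write $z=d_3$. Let $X\in H^1_0(B)$ be bounded, with
values in any Euclidean space. Testing $-\Delta z=\lambda z-h_3$ with
$|X|^2/(z-a)$ gives
\[
\int\frac{\lambda z-h_3}{z-a}|X|^2
=\int\Big(\frac{\nabla|X|^2\cdot\nabla z}{z-a}-\frac{|X|^2|\nabla z|^2}{(z-a)^2}\Big)
\le\int|\nabla X|^2 .
\]
Now $\lambda\ge0$, $z/(z-a)\ge1/(1-a)$ and $z-a\ge a$. Therefore
\begin{equation}\label{stab}
\int\lambda|X|^2\le(1-a)\int|\nabla X|^2+\frac1a\int|h||X|^2 .
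\end{equation}
Applying this to $\min(|X|,k)$ and letting $k\to\infty$ extends it to all
$X\in H^1_0(B)$.

We insert $\Delta d=h-\lambda d$ into \eqref{Iid} and use
\[
-\int\lambda d\cdot\nabla\cdot(\zeta^2\nabla d)
=\int\lambda e\zeta^2-\frac12\int\lambda\,\nabla\cdot(\zeta^2\nabla|d|^2).
\]
The last term, including its sign, equals
$-\frac1{2\eps^2}\int\zeta^2|\nabla|d|^2|^2\le0$ in case (a). It vanishes in
case (b). By \eqref{stab} with $X=\zeta\nabla d$, and then by \eqref{GN},
\[
aI\le\frac1a\int|h|e\zeta^2+\int h\cdot\nabla\cdot(\zeta^2\nabla d)+J
\le\frac Ca\|\zeta h\|_{L^2}(I+J)^{1/2}+J .
\]
Thus $I\le C(a)(\|\zeta h\|_{L^2}^2+J)$. Together with \eqref{GN} and
$2a\lambda\le|h|+|\Delta d|$, this proves \eqref{quartic}.

In case (c) we apply \eqref{Iid} and \eqref{GN} to the scalar function $\alpha$.
This gives
\[
\int(|\nabla\alpha|^4+|\nabla^2\alpha|^2)\zeta^2
\le C(a)\big(\|\zeta\Delta\alpha\|_{L^2}^2+J\big).
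\]
It remains to note that $e=|\nabla\alpha|^2$, $|h|=|\Delta\alpha|$ and
$|\nabla^2d|^2=|\nabla^2\alpha|^2+e^2$.
\end{proof}

\begin{proposition}\label{prop:unif}
For every compact $\cK\subset\Omega\times(0,\infty)$ there are $c,C>0$ such
that, for all small $\eps$, we have on $\cK$ the bound $d_3^\eps\ge c$ in Case A
and $|\alpha^\eps|\le C$ in Case B (ball by ball). In both cases
\begin{equation}\label{unif}
\iint_\cK\big(|\nabla d^\eps|^4+|\nabla^2d^\eps|^2+|\lambda^\eps|^2\big)\le C .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{en} and interpolation, $u^\eps$ and $b^\eps$ are bounded in
$L^\infty_tL^2_x\cap L^{10/3}_{t,x}$.

In Case A, $(\partial_t+b^\eps\cdot\nabla-\Delta)d_3^\eps=\lambda^\eps d_3^\eps\ge0$.
We apply Lemma~\ref{lem:pos} with $\Omega'=\Omega$, or with a fixed large ball
if $\Omega=\R^3$.

In Case B, \eqref{angle} and \eqref{en} bound $\partial_t\alpha^\eps$ in
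$L^2(0,T;L^1(B))$. Hence $\alpha^\eps$ is bounded in $L^1(B\times(0,T))$. For
fixed $\eps$ it is locally bounded for $t>0$, since $b^\eps$ is bounded.
Lemma~\ref{lem:moser}, applied to the subsolution $(1+|\alpha^\eps|^2)^{1/2}$,
makes this bound uniform in $\eps$.

For a.e.\ $t$ we have $d^\eps(\cdot,t)\in H^2_\loc$, because $\Delta d^\eps$
(respectively $\Delta\alpha^\eps$) belongs to $L^2$. We integrate
\eqref{quartic} in time and use \eqref{en}.
\end{proof}

\section{Local energy identity}

Fix concentric balls $B\Subset B'\Subset\Omega$ and an interval
$I=(t_1,t_2)\Subset(0,\infty)$. Let $\cQ=B\times I$ and let $\eps$ be small. In a
neighbourhood of the closure of $B'\times I$ we have
$\partial_td^\eps,\nabla^2d^\eps\in L^2$, and $b^\eps$ is smooth in $x$. The
chain rule, justified by mollifying $d^\eps$ (or $\alpha^\eps$) in $x$, gives
\begin{gather}
(\nabla d^\eps)^Th^\eps=\nabla\cdot\sigma^\eps-\tfrac12\nabla e_*^\eps,\label{force}\\
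\partial_te_*^\eps+\nabla\cdot\big(e_*^\eps b^\eps-2(\nabla d^\eps)^Th^\eps\big)
+2|h^\eps|^2=-2\sigma^\eps:\nabla b^\eps .\label{direps}
\end{gather}

Let $T^\eps=u^\eps\otimes b^\eps+\rho^\eps*\sigma^\eps$, and define
\begin{gather*}
P^\eps=(-\Delta)^{-1}\partial_i\partial_j(1_{B'}T^\eps_{ij}),\\
g^\eps(t)=u^\eps(t)-u^\eps(t_1)-\int_{t_1}^t
(\Delta u^\eps-\nabla\cdot T^\eps-\nabla P^\eps)\,ds\quad\text{in }B'.
\end{gather*}
By \eqref{en}, \eqref{unif} and the Calder\'on--Zygmund theorem, $T^\eps$ and
$P^\eps$ are bounded in $L^{5/3}(B'\times I)$. By \eqref{reg} and \eqref{force},
$g^\eps(t)$ annihilates the solenoidal test fields in $B'$, so it is a gradient.
It is divergence free by the choice of $P^\eps$. Thus it is harmonic. It is also
bounded in $W^{-1,5/3}(B')$, uniformly in $t$ and $\eps$. Consequently
\begin{equation}\label{gbound}
\|\nabla^kg^\eps\|_{L^\infty(\cQ)}\le C_k\qquad(k\ge0).
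\end{equation}
The field $v^\eps=u^\eps-g^\eps$ satisfies
\begin{equation}\label{veps}
\partial_tv^\eps-\Delta v^\eps+\nabla P^\eps=-\nabla\cdot T^\eps\quad\text{in }\cQ .
\end{equation}

\begin{lemma}[local energy identity]\label{lem:LEI}
For $\psi\in C_c^\infty(\cQ)$ and $t\in I$,
\begin{equation}\label{LEeps}
\begin{aligned}
&\int(|v^\eps|^2+e_*^\eps)\psi(\cdot,t)
+2\int_0^t\!\!\int(|\nabla v^\eps|^2+|h^\eps|^2)\psi\\
&\quad=R^\eps+\int_0^t\!\!\int\Big[(|v^\eps|^2+e_*^\eps)(\partial_t\psi+b^\eps\cdot\nabla\psi)
+|v^\eps|^2\Delta\psi\\
&\qquad\qquad+2\big(P^\eps v^\eps+(\rho^\eps*\sigma^\eps)v^\eps
-(\nabla d^\eps)^Th^\eps\big)\cdot\nabla\psi\\
&\qquad\qquad-2\big(v^\eps\cdot(b^\eps\cdot\nabla)g^\eps
+(\rho^\eps*\sigma^\eps):\nabla g^\eps\big)\psi\Big],
\end{aligned}
\end{equation}
where $|R^\eps|\le C(\psi)\eps$.
\end{lemma}

\begin{proof}
For fixed $\eps$ we have $T^\eps,P^\eps\in L^2(\cQ)$, so \eqref{veps} may be
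tested with $2v^\eps\psi$. We add \eqref{direps} tested with $\psi$. This gives
\eqref{LEeps} with
\begin{align*}
R^\eps&=2\int_0^t\!\!\int\psi\big((\rho^\eps*\sigma^\eps):\nabla u^\eps
-\sigma^\eps:\nabla b^\eps\big)\\
&=2\int_0^t\!\!\int\sigma^\eps:\big(\rho^\eps*(\psi\nabla u^\eps)
-\psi\,\rho^\eps*\nabla u^\eps\big).
\end{align*}
The last bracket is supported in $B'$ and is bounded pointwise by
$\eps\|\nabla\psi\|_{L^\infty}\,\rho^\eps*|\nabla u^\eps|$. By \eqref{unif},
$\sigma^\eps$ is bounded in $L^2(B'\times I)$. The bound on $R^\eps$ now follows
from \eqref{en}.
\end{proof}

\section{The convergence of $u^\eps$ and $d^\eps$}

\begin{lemma}\label{lem:conv}
There are a weak solution $(u,d)$ and a sequence $\eps\to0$ such that, locally
in $\Omega\times(0,\infty)$,
\begin{gather*}
u^\eps\to u,\quad b^\eps\to u,\quad\nabla d^\eps\to\nabla d\quad\text{in }L^3,
\qquad e_*^\eps\to e\quad\text{in }L^{3/2},\\
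\nabla u^\eps\rightharpoonup\nabla u,\quad
\nabla^2d^\eps\rightharpoonup\nabla^2d,\quad h^\eps\rightharpoonup h\quad\text{in }L^2 .
\end{gather*}
Moreover, $u^\eps\to u$ in $C([0,T];L^2_{\rm weak})$ and $d^\eps\to d$ in
$C([0,T];L^2_\loc)$ for every $T$.
\end{lemma}

\begin{proof}
Let $\phi\in C_c^\infty(\Omega)$ be solenoidal. By \eqref{reg} and \eqref{en},
$\frac d{dt}\int u^\eps\cdot\phi$ is bounded in $L^2(0,T)$. Likewise
$\partial_td^\eps=h^\eps-b^\eps\cdot\nabla d^\eps$ is bounded in
$L^2(0,T;L^1_\loc)$. The Arzel\`a--Ascoli theorem gives the last two
convergences along a subsequence. Combined with the $L^2$ bounds for
$\nabla u^\eps$ and $\nabla^2d^\eps$, they imply that $u^\eps$ and
$\nabla d^\eps$ converge strongly in $L^2_\loc$. The bounds in $L^{10/3}$ and
$L^4_\loc$ upgrade this to $L^3_\loc$, and then $b^\eps\to u$ in $L^3_\loc$ as
well.

By \eqref{en}, $|d|=1$. In Case A,
\[
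2(e_*^\eps-|\nabla d^\eps|^2)=\eps^2|\lambda^\eps|^2\le\lambda^\eps .
\]
By \eqref{unif} this quantity tends to zero in $L^1_\loc$ and is bounded in
$L^2_\loc$. Hence $e_*^\eps\to e$ in $L^{3/2}_\loc$.

Let $\lambda$ be a weak $L^2_\loc$ limit of $\lambda^\eps$. Then
$h^\eps\rightharpoonup\Delta d+\lambda d=\partial_td+u\cdot\nabla d$. The last
expression is orthogonal to $d$, so $\lambda=-d\cdot\Delta d=e$. This identifies
$h$ and gives the director equation. The velocity equation follows from
\eqref{reg} and \eqref{force}. The initial and boundary values are preserved by
the above convergences and \eqref{en}, and the energy inequality follows by
lower semicontinuity.
\end{proof}

\section{Proof of Theorems \ref{thm:ex} and \ref{thm:all}}

\begin{proof}[Proof of Theorem~\ref{thm:ex}]
Let $(u,d)$ be given by Lemma~\ref{lem:conv}. It satisfies (iv) of
Definition~\ref{def}, and $d_3\ge0$. Property (H) follows from
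Proposition~\ref{prop:unif}. In Case B we use here that $\alpha^\eps$ is locally
bounded in $L^\infty\cap W^{1,3/2}$ in space and time, by \eqref{angle} and
\eqref{unif}.

It remains to verify (v). With the notation of Section 4,
$T^\eps\to u\otimes u+\sigma$ in $L^{3/2}(B'\times I)$. Hence $P^\eps$ converges
in the same space to some $P$. By its definition, $g^\eps(t)$ converges in the
sense of distributions, uniformly in $t$, to a limit $g(t)$ which is continuous
in $t$. By \eqref{gbound}, the convergence is uniform on $\cQ$ together with all
spatial derivatives. Thus $g$ has the required properties, $v^\eps\to v=u-g$ in
$L^3(\cQ)$, and \eqref{veps} yields \eqref{veq}.

Let $\psi\ge0$. On the right-hand side of \eqref{LEeps}, $R^\eps\to0$. The term
$(\nabla d^\eps)^Th^\eps$ is the product of a strongly and a weakly convergent
sequence in $L^2$. Every other term converges strongly in $L^1$ by
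Lemma~\ref{lem:conv}. On the left-hand side we use
$e_*^\eps\ge|\nabla d^\eps|^2$, the weak convergence of $v^\eps(\cdot,t)$ and
$\nabla d^\eps(\cdot,t)$ for each $t$, and lower semicontinuity. This gives
\eqref{LEI}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
The function $z=d_3$ satisfies the hypotheses of Lemma~\ref{lem:pos} with $b=u$,
since $\partial_tz=h_3-u\cdot\nabla z$ and $\Delta z=h_3-ez$. This gives the
lower bound. The integral estimate follows from Lemma~\ref{lem:quartic}(b) and
the energy inequality, once we know that $d(\cdot,t)\in H^2_\loc$ for a.e.\ $t$.

Fix a time at which $h\in L^2$ and $d_3\ge2a$ in a ball $B$. The proof of
\eqref{stab}, with $\lambda=e$, only used $d\in H^1$. Let
$\zeta\in C_c^\infty(B)$ and let $\xi\in\R^3$ be small. We denote translation by
$\xi$ with a prime, and put $X=\zeta(d'-d)$. Since $|d|=|d'|=1$,
\[
(e'd'-ed)\cdot(d'-d)=\tfrac12(e+e')|d'-d|^2 .
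\]
Testing $-\Delta(d'-d)=e'd'-ed-(h'-h)$ with $\zeta X$, we get
\[
\int|\nabla X|^2=\frac12\int(e+e')|X|^2-\int(h'-h)\cdot\zeta X+\int|d'-d|^2|\nabla\zeta|^2 .
\]
We apply \eqref{stab} to $d$ and to $d'$, and move the difference in the second
integral onto $\zeta X$. This gives
\[
a\|\nabla X\|_{L^2}^2\le\frac1a\|h\|_{L^2}\|X\|_{L^4}^2
+C|\xi|\|h\|_{L^2}\|\nabla X\|_{L^2}+C|\xi|^2 .
\]
Since $\|X\|_{L^4}^2\le C\|X\|_{L^2}^{1/2}\|\nabla X\|_{L^2}^{3/2}$ and
$\|X\|_{L^2}\le C|\xi|$, Young's inequality gives $\|\nabla X\|_{L^2}\le C|\xi|$
with $C$ independent of $\xi$. Hence $d\in H^2_\loc(B)$.
\end{proof}

\section{Proof of Theorem \ref{thm:ckn}}

We work in a cylinder $\cQ\Subset\Omega\times(0,\infty)$ on which both (v) and
one alternative of (H) hold. There is a constant $\Lambda$ with the following
two properties.
\begin{itemize}
\item[(H1)] For a.e.\ $t$, \eqref{quartic} holds with $C(a)=\Lambda$.
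\item[(H2)] There is $z:\cQ\to[0,1]$ with
$\partial_tz+u\cdot\nabla z-\Delta z\ge e/\Lambda$.
\end{itemize}
In the first alternative of (H) we take $z=d_3$. In the second, the formula
$\nabla_{x,t}\alpha=d_1\nabla_{x,t}d_2-d_2\nabla_{x,t}d_1$ shows that
$\nabla^2\alpha\in L^2$ and $\partial_t\alpha+u\cdot\nabla\alpha=\Delta\alpha$.
We then take $z=1-\alpha^2/(1+\|\alpha\|_{L^\infty}^2)$.

These properties, \eqref{EL}, \eqref{veq} and \eqref{LEI} are invariant under
\[
(u,g,d,P,z)\mapsto(ru,\,rg,\,d,\,r^2P,\,z)(x_0+rx,\,t_0+r^2t).
\]
Unless stated otherwise, $C$ depends only on $\Lambda$ in this section. For
$Q_r=Q_r(x_0,t_0)\Subset\cQ$ we define the scale-invariant quantities
\begin{gather*}
E(r)=\frac1r\iint_{Q_r}|\nabla u|^2,\qquad F(r)=\frac1r\iint_{Q_r}e^2,\qquad
M(r)=\frac1{r^2}\iint_{Q_r}|u|^3,\\
N(r)=\frac1{r^2}\iint_{Q_r}(|u|^3+|\nabla d|^3),\qquad
D(r)=\frac1{r^2}\iint_{Q_r}|P-(P)_{B_r}|^{3/2},\\
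\gamma(r)=r\|g\|_{L^\infty(\cQ)}+r^2\|\nabla g\|_{L^\infty(\cQ)},
\end{gather*}
where $(\cdot)_{B_r}$ is the spatial mean. Since $\nabla\cdot v=0$, any function
of time may be subtracted from $P$ in \eqref{LEI}.

The first lemma is the counterpart of the absorption argument of \cite{CLWW}. It
controls the director by the velocity alone.

\begin{lemma}\label{lem:slave}
If $Q_1\Subset\cQ$, then
\[
\iint_{Q_{3/4}}(e^2+|\nabla^2d|^2)\le C\Big(1+\iint_{Q_1}(|u|^2+|\nabla u|^2)\Big).
\]
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{dirid}
\partial_te+\nabla\cdot\big(eu-2(\nabla d)^Th\big)+2|h|^2=-2\sigma:\nabla u .
\end{equation}
The functions $w_j=\partial_jd\in L^4_\loc$ satisfy
$\partial_tw_j+u\cdot\nabla w_j=\partial_jh-\partial_ju_i\,w_i$. We mollify this
equation in $x$ and multiply it by $2\rho^\delta*w_j$. By
Lemma~\ref{lem:tools}(c) the commutator tends to zero in $L^{4/3}_\loc$, so its
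contribution vanishes as $\delta\to0$. The other terms converge because
$h,\nabla^2d,\nabla u\in L^2_\loc$ and $w_j\in L^4_\loc$. Since
$h\cdot\Delta d=|h|^2$, we obtain \eqref{dirid}.

Let $0\le\eta\le1$ equal $1$ on $Q_{3/4}$ and vanish near the parabolic boundary
of $Q_1$. We test \eqref{dirid} with $\eta^4$, drop the nonnegative term at the
final time, and absorb the flux containing $h$. This gives
\[
\iint|h|^2\eta^4\le C\iint e\eta^2(1+|u|+|\nabla u|).
\]
By (H1) with $\zeta=\eta^2$, the same bound holds for
$\iint(e^2+|\nabla^2d|^2)\eta^4$. Young's inequality absorbs the factor
$e\eta^2$ into the quartic term.
\end{proof}

\begin{lemma}\label{lem:pressure}
Let $0<\theta\le\frac14$ and $\bar u=(u)_{B_{r/2}}$. Then
\begin{align*}
D(\theta r)&\le C\theta^{5/2}D(r)
+\frac{C}{\theta^2r^2}\iint_{Q_{r/2}}(|u-\bar u|^3+|\nabla d|^3)\\
&\le C\theta^{5/2}D(r)+C\theta^{-2}N(r).
\end{align*}
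\end{lemma}

\begin{proof}
Let $r=1$ and $T=(u-\bar u)\otimes(u-\bar u)+\sigma$. By \eqref{veq} and
$\nabla\cdot u=0$, we have $-\Delta P=\partial_i\partial_jT_{ij}$. Write
$P-(P)_{B_1}=P_1+P_2$ with
$P_1=(-\Delta)^{-1}\partial_i\partial_j(1_{B_{1/2}}T_{ij})$. Then
$\|P_1\|_{L^{3/2}}\le C\|T\|_{L^{3/2}(B_{1/2})}$. The function $P_2$ is harmonic
in $B_{1/2}$, so
\[
\int_{B_\theta}|P_2-(P_2)_{B_\theta}|^{3/2}\le C\theta^{9/2}\int_{B_{1/2}}|P_2|^{3/2}.
\]
It remains to integrate in time and divide by $\theta^2$.
\end{proof}

\begin{proposition}\label{prop:eps}
There is $\eps_0=\eps_0(\Lambda)>0$ such that, if
$N(r)+D(r)+\gamma(r)^3<\eps_0$, then every point of $Q_{r/4}$ is regular.
\end{proposition}

\begin{proof}
We take $r=1$ and put $V=(v,\nabla d)$. Then $v$ solves \eqref{veq}, and
\begin{equation}\label{gradd}
(\partial_t-\Delta)\partial_jd=\partial_j(ed-u\cdot\nabla d).
\end{equation}

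\textbf{Step I. Decay.}
Let $Y=N(1)^{1/3}+D(1)^{2/3}+\gamma(1)$, and assume that $Y\le1$. We use
\eqref{LEI} with $\psi$ the square of a cut-off function, and absorb the flux
containing $h$. This gives
\[
\sup_{-(7/8)^2<t<0}\int_{B_{7/8}}|V|^2+\iint_{Q_{7/8}}(|\nabla v|^2+|h|^2)\le CY^2 .
\]
By (H1), $\iint_{Q_{3/4}}|\nabla^2d|^2\le CY^2$ as well. Hence
\begin{equation}\label{103}
\|V\|_{L^{10/3}(Q_{3/4})}+\|u\|_{L^{10/3}(Q_{3/4})}\le CY .
\end{equation}

Write $P-(P)_{B_1}=P_1+P_2$, where now
$P_1=(-\Delta)^{-1}\partial_i\partial_j\big(1_{B_{3/4}}(u_iu_j+\sigma_{ij})\big)$.
By \eqref{veq}, \eqref{gradd} and \eqref{103},
\begin{equation}\label{Veq}
(\partial_t-\Delta)V=\nabla\cdot G-(\nabla P_2,0),\qquad
\|G\|_{L^{5/3}(Q_{3/4})}\le CY^2,
\end{equation}
where $G$ consists of $u\otimes u$, $\sigma$, $P_1$, $ed$ and $u\cdot\nabla d$.
Since $P_2$ is harmonic in $B_{3/4}$,
$\|\nabla P_2\|_{L^{3/2}_tL^\infty_x(Q_{5/8})}\le CY$.

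Let $\Gamma$ be the heat kernel, and set
\[
V_1=\Gamma*\nabla\cdot(1_{Q_{5/8}}G),\qquad
V_2=-\Gamma*(1_{Q_{5/8}}\nabla P_2,0).
\]
By Young's inequality for convolutions, $\|V_1\|_{L^{5/3}(Q_1)}\le CY^2$ and
$\|V_2\|_{L^\infty(Q_1)}\le CY$. The function $V-V_1-V_2$ is caloric in
$Q_{5/8}$, with $L^1$ norm at most $CY$. Therefore
$\|V-V_1\|_{L^\infty(Q_{1/2})}\le CY$. With \eqref{103} this gives
$\|V_1\|_{L^{10/3}(Q_{1/2})}\le CY$, and by interpolation
$\|V_1\|_{L^3(Q_{1/2})}\le CY^{10/9}$. Since $|g|\le Y$, we conclude that
\[
N(\theta)\le C\theta^3Y^3+C\theta^{-2}Y^{10/3}\qquad(0<\theta\le\tfrac14).
\]

Let $W=N+\theta^{9/2}D+\gamma^3$. Then $Y^3\le CW(1)+C\theta^{-9}W(1)^2$ and
$\gamma(\theta)\le\theta\gamma(1)$. Together with Lemma~\ref{lem:pressure}, for
small $W(1)$ we obtain
\[
W(\theta)\le C\theta^{5/2}W(1)+C(\theta,\Lambda)W(1)^{10/9}.
\]
Fix $\theta$ with $C\theta^{1/2}\le\frac12$. There is then $\eps_1(\Lambda)>0$
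such that $W(1)\le\eps_1$ implies $W(\theta)\le\theta^2W(1)$. If $\eps_0$ is
small, this can be iterated at every centre $(x,t)\in Q_{1/2}$, starting from
the radius $\frac12$. At all these centres we get
\begin{equation}\label{morrey}
N(s)+D(s)\le Cs^2\qquad(0<s\le\tfrac12).
\end{equation}

\textbf{Step II. Boundedness.}
We write $(\partial_t-\Delta)V=\nabla\cdot G'$, where $G'$ is obtained from $G$
by replacing $P_1$ with $P-(P)_{B_1}$. Up to a function which is caloric in
$Q_{1/2}$, $V$ equals $\nabla\Gamma*(1_{Q_{1/2}}G')$. With smooth cut-offs,
decompose $\Gamma=\Gamma_0+\sum_{j\ge2}\Gamma_j$ as follows: $\nabla\Gamma_0$ is
bounded, $\Gamma_j$ is supported where $|x|,\sqrt t<r_j:=2^{-j}$, and
$|\nabla\Gamma_j|\le Cr_j^{-4}$.

Let $(x,t)\in Q_{1/4}$. Since $\nabla\Gamma_j$ has zero spatial integral, in the
$j$-th term we may replace the pressure by $P-(P)_{B_{r_j}(x)}$. By
\eqref{morrey} and H\"older's inequality, that term is at most
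\[
Cr_j^{-4}\iint_{Q_{r_j}(x,t)}\big(|u|^2+e+|P-(P)_{B_{r_j}(x)}|\big)\le Cr_j^{1/3}.
\]
These bounds are summable, so $V\in L^\infty(Q_{1/4})$.

\textbf{Step III. Higher regularity.}
Suppose that $V\in L^q_tW^{k,q}_x$ locally in $Q_{1/4}$ for all $q<\infty$. This
holds for $k=0$. Near any point, we split the pressure as in Step I, using a
smooth cut-off of small support. Then $G\in L^q_tW^{k,q}_x$ locally for all
$q<\infty$. The field $\int^t\nabla P_2\,ds$ is harmonic in $x$, and all its
spatial derivatives are continuous. By \eqref{Veq},
$\widetilde V=V+(\int^t\nabla P_2\,ds,0)$ solves
$(\partial_t-\Delta)\widetilde V=\nabla\cdot G$. The interior $L^q$ estimates
for the heat equation give $V\in L^q_tW^{k+1,q}_x$ locally. By induction, all
spatial derivatives of $\widetilde V$ and of $\partial_t\widetilde V$ belong to
$L^q_\loc$. Hence all spatial derivatives of $V$ are continuous. The same
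follows for $u=v+g$ and, by its equation, for $d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ckn}]
At a regular point, $E(r)=O(r^4)$. Conversely, assume \eqref{crit}. After
rescaling we may suppose that $(x_0,t_0)=(0,0)$, $Q_1\Subset\cQ$,
$\gamma(1)\le1$, and $E(r)\le1$ for all $r\le1$.

\textbf{Step I. Decay of the velocity.}
Let $Z=M+D$. By Lemma~\ref{lem:slave},
\begin{equation}\label{Fb}
\frac1r\iint_{Q_{3r/4}}(e^2+|h|^2)\le C\big(1+Z(r)^{2/3}\big).
\end{equation}
We use \eqref{LEI} with a cut-off function supported in $Q_{3r/4}$. By
\eqref{Fb} and Young's inequality,
\[
\sup_{-r^2/4<t<0}\frac1r\int_{B_{r/2}}|u|^2\le C(1+Z(r)).
\]
On a ball, $\|u-\bar u\|_{L^3}^3\le Cr^{1/2}\|u\|_{L^2}\|\nabla u\|_{L^2}^2$.
This inequality and \eqref{Fb} give, respectively,
\begin{align*}
\frac1{r^2}\iint_{Q_{r/2}}|u-\bar u|^3&\le CE(r)(1+Z(r))^{1/2},\\
\frac1{r^2}\iint_{Q_{r/2}}|\nabla d|^3&\le C(1+Z(r))^{1/2}.
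\end{align*}
Writing $u=\bar u+(u-\bar u)$ and using Lemma~\ref{lem:pressure}, for
$0<\theta\le\frac14$ we obtain
\begin{align}
M(\theta r)&\le C\theta Z(r)+C\theta^{-2}E(r)(1+Z(r))^{1/2},\label{Mit}\\
Z(\theta r)&\le C\theta Z(r)+C\theta^{-2}(1+Z(r))^{1/2}.\label{Zit}
\end{align}
For a fixed small $\theta$, \eqref{Zit} gives $Z(\theta r)\le\frac12Z(r)+C$.
Hence $Z$ is bounded on $(0,1]$, and so is $F$ by \eqref{Fb}. From now on $C$
may depend on these bounds. By \eqref{Mit} and \eqref{crit},
$\limsup_{r\to0}M(r)\le C\theta$ for every $\theta$. Thus
\begin{equation}\label{Mzero}
\lim_{r\to0}M(r)=0 .
\end{equation}

\textbf{Step II. Smallness of the director at some scales.}
Let $r_j=2^{-j}$ and $n\in\mathbb N$. Let $\eta\ge0$ equal $1$ on $Q_{1/2}$ and
vanish near the parabolic boundary of $Q_1$. Put
$\phi(x,t)=\eta(x,t)\Gamma(x,r_n^2-t)$. Uniformly in $n$, on $Q_1$ we have
\[
\int\phi(\cdot,t)\le C,\qquad|\partial_t\phi+\Delta\phi|\le C,\qquad
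|\nabla\phi|\le C\sum_{j=0}^nr_j^{-4}1_{Q_{r_j}} .
\]
We test (H2) with $\phi$ and use $0\le z\le1$ and \eqref{Mzero}:
\[
\iint_{Q_1}e\phi\le C+C\iint_{Q_1}|u||\nabla\phi|
\le C+C\sum_{j=0}^nM(r_j)^{1/3}=o(n).
\]
Fix $0<\delta<1$ and let $S_j=B_{r_j}\times(-r_j^2,-\delta r_j^2)$. These sets
overlap at most $C(\delta)$ times, and $\phi\ge c(\delta)r_j^{-3}$ on $S_j$ for
$1\le j\le n$. Hence
\[
\liminf_{j\to\infty}r_j^{-3}\iint_{S_j}e=0 .
\]
On the other hand,
$r_j^{-3}\iint_{Q_{r_j}\setminus S_j}e\le C(\delta F(r_j))^{1/2}\le C\delta^{1/2}$.
Since $\delta$ is arbitrary, $\liminf_{r\to0}r^{-3}\iint_{Q_r}e=0$. By the
Cauchy--Schwarz inequality,
\[
N(r)\le M(r)+F(r)^{1/2}\Big(r^{-3}\iint_{Q_r}e\Big)^{1/2}.
\]
Therefore $\liminf_{r\to0}N(r)=0$.

\textbf{Step III. Conclusion.}
By Lemma~\ref{lem:pressure},
$N(\theta r)+D(\theta r)\le C\theta^{5/2}+C\theta^{-2}N(r)$. Choosing first
$\theta$ and then $r$, we find $s>0$ with $N(s)+D(s)+\gamma(s)^3<\eps_0$. For
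fixed $s$ these quantities depend continuously on the centre. So the inequality
also holds at the centre $(0,\tau)$ for some $0<\tau<s^2/16$. Since
$(0,0)\in Q_{s/4}(0,\tau)$, Proposition~\ref{prop:eps} shows that $(0,0)$ is
regular.

The set $\mathcal S$ is relatively closed by definition. We have shown that it
is the set where $\limsup_{r\to0}E(r)>0$. Lemma~\ref{lem:tools}(d), with
$f=|\nabla u|^2$, gives $\mathcal P^1(\mathcal S)=0$.
\end{proof}

\section{Appendix}

The following local bound is known; see \cite{AD} and the references there. We
include the short proof.

\begin{lemma}\label{lem:moser}
Let $\cQ\subset\R^3\times\R$ be a bounded cylinder and let $b\in L^3(\cQ)$ be
divergence free. Let $y\ge0$ be locally bounded, with $\nabla y\in L^2_\loc$,
$\partial_ty\in L^1_\loc$ and $\partial_ty+b\cdot\nabla y-\Delta y\le0$. Then
for every compact $\cK\subset\cQ$,
\[
\|y\|_{L^\infty(\cK)}\le C(\cK,\cQ,\|b\|_{L^3})\|y\|_{L^1(\cQ)} .
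\]
\end{lemma}

\begin{proof}
Let $Q_r\subset Q_R\Subset\cQ$ have the same centre, with $R\le1$, and let
$\eta$ be a cut-off function adapted to them. For $p\ge2$ we test with
$py^{p-1}\eta^2$. The drift term becomes $-\iint y^p\,b\cdot\nabla\eta^2$. By
H\"older's inequality and the embedding
$L^\infty_tL^2_x\cap L^2_tH^1_x\subset L^{10/3}$,
\[
\|y^p\|_{L^{5/3}(Q_r)}\le C(R-r)^{-2}\|y^p\|_{L^{3/2}(Q_R)},
\]
with $C$ independent of $p$. Iterating with $p=2(10/9)^k$ gives
\[
\|y\|_{L^\infty(Q_r)}\le\frac{C\|y\|_{L^3(Q_R)}}{(R-r)^{10}}
\le\frac12\|y\|_{L^\infty(Q_R)}+\frac{C\|y\|_{L^1(\cQ)}}{(R-r)^{30}} .
\]
The usual iteration over radii removes the first term on the right, and a finite
covering of $\cK$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:tools}
\textup{(a) (See \cite{BZ}.)} If $B$ is a ball and $d\in H^1(B;\mathbb S^1)$,
then $d=\exp(i\alpha)$ for some $\alpha\in H^1(B;\R)$.

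\textup{(b) (See \cite{Moser}.)} Let $\eta=c_R(R^2-|x|^2)_+$ with
$\int\eta^2=1$. For $y\in H^1(B_R)$,
\[
\int\Big(y-\int y\eta^2\Big)^2\eta^2\le CR^2\int|\nabla y|^2\eta^2 .
\]

\textup{(c) (See \cite[Lemma II.1]{DL}.)} Let $u\in L^2_tH^1_x$ be divergence
free and let $w\in L^4_{t,x}$. Then
$u\cdot\nabla(\rho^\delta*w)-\rho^\delta*(u\cdot\nabla w)\to0$ in
$L^{4/3}_\loc$ as $\delta\to0$.

\textup{(d) (See \cite[Section 6]{CKN}.)} If $f\in L^1_\loc(\R^3\times\R)$, then
the set of points at which $\limsup_{r\to0}r^{-1}\iint_{Q_r}|f|>0$ has zero
$\mathcal P^1$ measure.
\end{lemma}

\end{document}
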